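\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\FC}{\mathit{flipC}}
\newcommand{\IC}{\mathit{insC}}
\newcommand{\BC}{\mathit{baseC}}
\newcommand{\leaves}{\mathrm{leaves}}
\newcommand{\LCA}{\mathrm{LCA}}
\newcommand{\nh}{\hat n}

\title{A Constant-Factor Approximation for Minimum-Flip\\ Hierarchical Cluster Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of a data set can be displayed by a hierarchical cluster tree only if any
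two of them are nested or disjoint. The \emph{minimum-flip} problem of Chen, Eulenstein,
Fern\'andez-Baca and Sanderson asks for the fewest changes of membership that achieve this. It
arises in building consensus trees and in reconstructing tumor phylogenies from noisy binary
data. To our knowledge, the best approximation factor known for it has been linear in the size
of the largest subset.

We give a deterministic $78$-approximation and show that the problem is APX-hard, which
determines its approximability up to the value of the constant. Our tool is the
\emph{base-cost}, a triplet-by-triplet lower bound that Wang and Wang introduced for Dasgupta's
cost function. We extend it from pairs to arbitrary subsets, and prove that the optimal number
of flips is never more than $13$ times the base-cost. If elements may only be inserted, the
problem contains Dasgupta's, and so has no constant-factor approximation under the Small Set
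Expansion hypothesis. For this version we give an $O(\log n)$-approximation. Along the way we
obtain a $6$-approximation for minimum chain completion.
\end{abstract}

\section{Introduction}

A hierarchical clustering of a data set $V$ is described by a rooted tree with leaf set $V$,
called an \emph{HC-tree}. The evidence for such a tree often comes as a list of candidate
clusters, or \emph{characters}. A character may be a clade of a previously computed
phylogeny, or the set of tumor cells in which a given mutation was observed. Error-free
characters are pairwise nested or disjoint, and the tree (a \emph{perfect phylogeny}) is then
easy to find \cite{Gusfield}. Real characters contain errors, and the task is to correct as few
of them as possible.

Chen et al.\ \cite{Chen} formalized this task as the \emph{minimum-flip} problem, also known
as \emph{Flip Consensus Tree}. Write the characters as the columns of a $0/1$ matrix, and flip
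the fewest entries so that the columns become pairwise nested or disjoint. Up to the weights of
the two kinds of flips, this is also the maximum-likelihood problem for single-cell tumor
phylogenies with independent errors \cite{Jahn}. The version in which only flips from $0$ to
$1$ are allowed models data whose errors are false negatives \cite{Azer}. Chen et al.\ proved
NP-hardness and gave a $2d$-approximation, where $d$ is the size of the largest character.
Later work produced fixed-parameter algorithms \cite{BBT}, a polynomial kernel \cite{KU} and
exact solvers \cite{Chimani,Azer}. As far as we know, it has remained open whether a constant
factor, or even a polylogarithmic one, can be achieved.

We approach this question through the work of Wang and Wang \cite{WW} on Dasgupta's cost
function \cite{Dasgupta} for similarity graphs. They rewrite that cost, up to an additive term,
as a sum over triplets of points, called the total-cost. Paying the least possible amount on
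every triplet separately gives a lower bound which does not depend on the tree, the base-cost.
They measure how hierarchical a graph is by the ratio of the two quantities, and show that the
optimal ratio can be as large as $\Theta(n)$, where $n=|V|$.

\paragraph{Our work.}
We observe that the total-cost of \cite{WW} is the number of insertions needed when every
character has two elements. Their base-cost is the cheapest way to mark an insertion in every
pair of characters that disagree on a triplet. Both notions therefore make sense for characters
of any size, and with deletions allowed. This leads to the following results.
\begin{itemize}
\item[(i)] When flips in both directions are allowed, the optimal cost is at most $13$ times
the base-cost (Theorem~\ref{thm:ratio}). The proof is constructive, and bounds the error of
every character individually.
\item[(ii)] The minimum-flip problem has a deterministic $78$-approximation that uses
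$O(m^2n)$ arithmetic operations on $m$ characters (Theorem~\ref{thm:main}). It has no PTAS
unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}). Constant factors follow for the
unrooted and min-max versions.
\item[(iii)] Minimum chain completion, in which insertions must make all characters nested, has
a $6$-approximation (Theorem~\ref{thm:chain}). Equivalently, so does minimum fill-in on
co-bipartite graphs.
\item[(iv)] The general insertion-only problem has a randomized $O(\log n)$-approximation
(Theorem~\ref{thm:ins}). A constant factor is impossible under the Small Set Expansion
hypothesis.
\end{itemize}
We have not optimized the constants. We do not treat the deletion-only problem, and our bound
in (iv) falls short of the $O(\sqrt{\log n})$ known for characters of size two \cite{CC,WW}.

\paragraph{More on related work.}
We assume that every entry of the matrix is known. With missing entries, no constant factor is
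possible unless $\mathrm{P}=\mathrm{NP}$ \cite{BBNT}. Chain completion was shown to be NP-hard
by Yannakakis \cite{Yannakakis}. It can be approximated within $O(k)$, where $k$ is the optimum
\cite{NSS}, and within a constant if the entries already present are counted in the objective
\cite{FMT}. It is also a weighted feedback arc set problem, which gives the factor
$O(\log N\log\log N)$ for $N=m+n$ \cite{ENSS}. We know of no earlier constant factor for the
number of inserted entries.

Several of our ingredients have precedents. Conflicts between two characters underlie the
branching rules and lower bounds of \cite{Chen,BBT,Chimani,Azer}. Covering all local conflicts
first and clustering afterwards is the strategy of Veldt \cite{Veldt} for correlation
clustering. Bottom-up merging under a majority condition is used for fitting ultrametrics in
\cite{CDKPT,YG,AKLL}. Section~\ref{sec:ins} uses spreading metrics \cite{ENRS}, which were
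applied to Dasgupta's cost in \cite{RP,CC}, and the random partitions of \cite{CKR,FRT}.

\section{A Base-cost for Characters and Its Properties}\label{sec:base}

Section~\ref{sec:setup} defines the two objectives that we study. The base-cost is extended to
characters in Section~\ref{sec:defbase}, and Section~\ref{sec:props} states the structural
theorem behind our main algorithm.

\subsection{Problem setup and the flip-cost}\label{sec:setup}

The input $\calS$ consists of a set $V$ of $n$ points and non-empty characters
$S_1,\dots,S_m\subseteq V$ with positive rational weights $w_1,\dots,w_m$. The original problem
has $w_i=1$. An \emph{entry} is a pair $(i,a)$ with $i\in[m]$ and $a\in V$.

An HC-tree $T$ is a rooted binary tree with leaf set $V$. Its \emph{clusters} are the leaf sets
$\leaves(T[u])$ of its rooted subtrees, together with the empty set. A family of sets is
\emph{laminar} if any two members are nested or disjoint. The clusters of an HC-tree form a
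laminar family, and every laminar family on $V$ consists of clusters of some HC-tree.

\begin{definition}
Let $\flip_T(S)=\min_C|S\triangle C|$, where $C$ ranges over the clusters of $T$. The
\emph{flip-cost} and the \emph{insertion-cost} of $T$ are
\[
\FC(T)=\sum_{i=1}^m w_i\,\flip_T(S_i),\qquad
\IC(T)=\sum_{i=1}^m w_i\bigl(|\leaves(T[\LCA(S_i)])|-|S_i|\bigr).
\]
Their minima over all HC-trees are denoted by $\FC^*$ and $\IC^*$.
\end{definition}

Thus $\FC^*$ is the least weight of flips that make the characters laminar, and $\IC^*$ is the
least weight of insertions that do so.

\subsection{The base-cost}\label{sec:defbase}

A character that contains $a$ and $b$ but not $c$ asks for the relation $\{a,b|c\}$: the points
$a$ and $b$ should be merged before $c$ joins them. No tree can satisfy two different relations
on one triplet.

\begin{definition}
A \emph{conflict} is a set of six entries $\{i,j\}\times\{a,b,c\}$ such that
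\[
a\in S_i\setminus S_j,\qquad b\in S_i\cap S_j,\qquad c\in S_j\setminus S_i .
\]
A \emph{cover} is a set $F$ of entries that meets every conflict. We write
$F_i=\{a:(i,a)\in F\}$ and $w(F)=\sum_i w_i|F_i|$. The \emph{base-cost} $\BC(\calS)$ is the
least weight of a cover. The \emph{insertion base-cost} $\BC^+(\calS)$ is the least weight of a
cover with $F_i\cap S_i=\emptyset$ for all $i$.
\end{definition}

\begin{obs}\label{obs:cover}
(i) $\BC(\calS)\le\FC^*$ and $\BC^+(\calS)\le\IC^*$.\\
(ii) Let $F$ be a cover, and put $A_i=S_i\setminus F_i$ and $B_i=S_i\cup F_i$. Then
$|B_i\setminus A_i|=|F_i|$, and
\begin{equation}\label{eq:sandwich}
A_i\cap A_j\neq\emptyset\quad\Longrightarrow\quad A_i\subseteq B_j\ \text{ or }\ A_j\subseteq B_i .
\end{equation}
\end{obs}
For (i), note that the entries flipped by any solution form a cover. For (ii), points
$a\in A_i\setminus B_j$, $b\in A_i\cap A_j$ and $c\in A_j\setminus B_i$ would give a conflict
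disjoint from $F$.

\paragraph{Intuition behind the costs.}
A cover marks some entries as doubtful. The points of $A_i$ are trusted to be in the $i$-th
character, and the points outside $B_i$ are trusted not to be. Condition \eqref{eq:sandwich}
says that any \emph{two} characters can be reconciled using doubtful entries alone. This does
not produce a tree, because a flip that settles one conflict may create others. The question is
how much more a global reconciliation costs.

\paragraph{Examples.}
Characters of size two give the setting of \cite{WW}. For a similarity graph $G=(V,E,w)$, their
total-cost and base-cost are
\begin{align*}
\mathit{totalC}_G(T)&=\sum_{ab\in E}w_{ab}\bigl(|\leaves(T[\LCA(a,b)])|-2\bigr),\\
\BC(G)&=\sum_{\{a,b,c\}}\min\{w_{ab}+w_{ac},\,w_{ab}+w_{bc},\,w_{ac}+w_{bc}\},
\end{align*}
where non-edges have weight zero (see \cite[Claim 1]{WW} for the first formula). The short
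proof of the next claim is in Appendix~\ref{app:pairs}.

\begin{claim}\label{claim:pairs}
If the characters are the weighted edges of $G$, then $\IC(T)=\mathit{totalC}_G(T)$ for every
$T$, and $\BC^+(\calS)=\BC(G)$.
\end{claim}

Hence $\IC^*/\BC^+(\calS)$ is the optimal ratio-cost of \cite{WW}. It is $\Theta(\log n)$ for a
path and $\Theta(n)$ for a constant-degree expander.

\subsection{Some properties}\label{sec:props}

These large ratios disappear once deletions are allowed.

\begin{theorem}\label{thm:ratio}
Given any cover $F$, one can construct in polynomial time an HC-tree $T$ with
\[
\flip_T(S_i)\le 13\,|F_i|\qquad\text{for every } i\in[m].
\]
In particular, $\BC(\calS)\le\FC^*\le13\,\BC(\calS)$.
\end{theorem}

The construction is given in Section~\ref{sec:build}. All of our algorithms depend on the
following lemma, which bounds the union of arbitrarily many pairwise reconcilable sets. It is a
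form of the familiar fact that some player in a tournament wins at least half of their games.

\begin{lemma}\label{lem:union}
Let $(A_j,B_j)_{j\in J}$ be pairs of sets such that $A_j\subseteq B_k$ or $A_k\subseteq B_j$
for all $j,k\in J$, including $j=k$. Let $A$ be a set, and let $u\ge0$ satisfy
$|B_j\setminus A|\le u$ for all $j\in J$. Then $|\bigcup_{j\in J}A_j\setminus A|\le 2u$.
\end{lemma}
\begin{proof}
Let $Y=\bigcup_jA_j\setminus A$. For each $x\in Y$ choose $j(x)$ with $x\in A_{j(x)}$. Every
ordered pair $(x,y)\in Y\times Y$ satisfies $x\in B_{j(y)}$ or $y\in B_{j(x)}$. Each of these
two alternatives holds for at most $|Y|\,u$ pairs. So $|Y|^2\le2|Y|\,u$.
\end{proof}

\section{Algorithms}\label{sec:alg}

\subsection{Hardness and approximation algorithms}

We begin with the limits of approximation. The proof is in Appendix~\ref{app:hard}. Part (2) is
a consequence of \cite{CC,WW}.

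\begin{theorem}\label{thm:hard}
(1) Minimizing $\FC$ is APX-hard, even with unit weights and characters of size three.
(2) Under the Small Set Expansion hypothesis, it is NP-hard to approximate $\IC^*$ within any
constant factor, even with characters of size two.
\end{theorem}

A conflict has six entries, so a cover of weight at most $6\,\BC(\calS)$ is easy to find.
Combining this with Theorem~\ref{thm:ratio} gives our main result. The details, and the proof
of the corollary, are in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that uses $O(m^2n)$ arithmetic operations and returns an
HC-tree $T$ with $\FC(T)\le78\,\BC(\calS)\le78\,\FC^*$.
\end{theorem}

In the \emph{unrooted} version of the problem, $T$ is an unrooted binary tree. The role of the
clusters is played by $\emptyset$, $V$, and the two sides of every edge.

\begin{corollary}\label{cor:variants}
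In deterministic polynomial time one can approximate (1) the unrooted version within a factor
of $117$, and (2) $\min_T\max_i w_i\,\flip_T(S_i)$ within a factor of $78$.
\end{corollary}

\noindent\emph{Remark:} If an insertion and a deletion have costs that differ by a factor
$\lambda\ge1$, the tree of Theorem~\ref{thm:main} is a $78\lambda$-approximation. By
Theorem~\ref{thm:hard}(2), some dependence on $\lambda$ is to be expected when deletions are
the expensive kind.

\subsection{Algorithm for turning a cover into a tree}\label{sec:build}

Fix a cover $F$, and let $A_i$ and $B_i$ be as in Observation~\ref{obs:cover}. Call character
$i$ \emph{sharp} if $13|F_i|<|B_i|$. We build the tree from the bottom up, maintaining a
partition $\calP$ of $V$ into \emph{blocks}.

\begin{description}
\item[\textsf{BuildTree}($F$)] \hfill
\begin{description}
\item[\textsf{(Step-1):}] Set $C_i=\emptyset$ for every character that is not sharp. Let
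$\calP$ be the partition into singletons.
\item[\textsf{(Step-2):}] Process the sharp characters in non-decreasing order of $|B_i|$.
Character $i$ \emph{absorbs} every block $X\in\calP$ with $|X\cap A_i|>\frac23|X|$. Let $C_i$
be the union of the absorbed blocks. If it is non-empty, it replaces them in $\calP$.
\item[\textsf{(Step-3):}] Return an HC-tree that has all the sets $C_i$ as clusters.
\end{description}
\end{description}

Blocks are only ever merged, so the sets $C_i$ form a laminar family and (Step-3) is possible.
The danger is that errors accumulate: an absorbed block brings along foreign points, and a long
sequence of merges might produce a block that is badly split by a later character. The next two
lemmas rule this out. They are proved in Appendices~\ref{app:buffer} and~\ref{app:block}.

\begin{lemma}\label{lem:buffer}
For every sharp $i$ there is a set $B_i^+\supseteq B_i$ with $|B_i^+\setminus A_i|\le3|F_i|$
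such that every sharp $j$ processed before $i$ satisfies $A_j\cap A_i=\emptyset$ or
$A_j\subseteq B_i^+$.
\end{lemma}

Fix a sharp $i$. Color the points of $A_i$ \emph{red}, those of $B_i^+\setminus A_i$
\emph{grey}, and all others \emph{blue}. Let $r(X)$, $g(X)$ and $b(X)$ count the points of each
color in $X$. Lemma~\ref{lem:buffer} says that $g(V)\le3|F_i|$, and that no earlier $A_j$
contains both a red and a blue point.

\begin{lemma}\label{lem:block}
Every block $X$ that appears before $i$ is processed satisfies $g(X)\ge\min\{r(X),b(X)\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
If $i$ is not sharp, then $|S_i\triangle C_i|=|S_i|\le|B_i|\le13|F_i|$. Now let $i$ be sharp,
and let $X$ be a block of $\calP$ just before $i$ is processed.

\emph{(Case-1): $X$ is absorbed.} Then $b(X)<r(X)$, so $b(X)\le g(X)$ by
Lemma~\ref{lem:block}. The block contributes $g(X)+b(X)\le2g(X)$ points to $C_i\triangle A_i$.

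\emph{(Case-2): $X$ is not absorbed.} It contributes $r(X)$ points, and
$r(X)\le2(g(X)+b(X))$. By Lemma~\ref{lem:block}, either $r(X)\le g(X)$ or $b(X)\le g(X)$. In
both cases $r(X)\le4g(X)$.

Summing over the blocks gives $|C_i\triangle A_i|\le4g(V)\le12|F_i|$. Since
$|A_i\triangle S_i|\le|F_i|$, we get $|C_i\triangle S_i|\le13|F_i|$. The last statement of the
theorem follows by taking a cover of least weight, together with
Observation~\ref{obs:cover}(i).
\end{proof}

\section{The Insertion-cost}\label{sec:ins}

We now allow insertions only. The expander example shows that the base-cost alone cannot yield
a good approximation in general. It does so when the output has to be a chain. We treat that
case first, and then use it for the characters that contain more than half of the points.

\subsection{Nested characters}

In \emph{minimum chain completion} we seek pairwise nested sets $C_i\supseteq S_i$ that
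minimize $\sum_iw_i|C_i\setminus S_i|$. The next lemma and theorem are proved in
Appendix~\ref{app:chain}.

\begin{lemma}\label{lem:chain}
Let $A_i\subseteq B_i$ for $i\in[m]$, and suppose that $A_i\subseteq B_j$ or
$A_j\subseteq B_i$ for all $i,j$. Number the pairs so that $|B_1|\le\dots\le|B_m|$, and put
$C_i=A_1\cup\dots\cup A_i$. Then $|C_i\setminus A_i|\le3|B_i\setminus A_i|$ for all $i$.
\end{lemma}

\begin{theorem}\label{thm:chain}
Minimum chain completion has a deterministic polynomial-time $6$-approximation. So does minimum
fill-in on co-bipartite graphs.
\end{theorem}

\subsection{General characters}

\begin{theorem}\label{thm:ins}
There is a randomized polynomial-time algorithm that returns an HC-tree $T$ with
$\mathbb{E}[\IC(T)]\le O(\log n)\cdot\IC^*$.
\end{theorem}

The algorithm works from the top down. A call on a set $U\subseteq V$ with $\nh=|U|\ge2$
considers only the characters contained in $U$. Such a character is \emph{small} if
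$|S_i|\le\nh/2$ and \emph{large} otherwise. Separating a small character near the top of $U$
costs $\Theta(\nh)$, as in Dasgupta's problem. A large character may cost almost nothing in the
optimum, so its cluster has to be located accurately. The clusters of large characters
intersect pairwise, so they form a chain, and Lemma~\ref{lem:chain} is the tool for this.

Put $\theta=0.51$. The following linear program, $\mathrm{LP}(U)$, has a pseudometric
$d:U\times U\to[0,1]$, a variable $z_i\ge0$ for each small character, and variables $x_i\ge0$
and $y_i:U\to[0,1]$ for each large one. It minimizes
\[
\nh\sum_{i\text{ small}}w_iz_i+\sum_{i\text{ large}}w_ix_i
\]
subject to
\begin{align}
d(a,b)&\le z_i && i\text{ small};\ a,b\in S_i,\label{lp:small}\\
\textstyle\sum_{b\in U}d(a,b)&\ge(1-\theta)\nh && a\in U,\label{lp:spread}\\
y_i(a)&=1 && i\text{ large};\ a\in S_i,\label{lp:one}\\
y_i(a)-y_i(b)&\le d(a,b) && i\text{ large};\ a,b\in U,\label{lp:lip}\\
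y_i(a)-y_j(a)+y_j(b)-y_i(b)&\le1 && i,j\text{ large};\ a,b\in U,\label{lp:chain}\\
\textstyle\sum_{a\in U}y_i(a)&\le\max\{|S_i|,\theta\nh\}+x_i && i\text{ large}.\label{lp:size}
\end{align}
Informally, $d$ indicates which points the call separates, and $y_i$ indicates the cluster of
$S_i$. The maximum in \eqref{lp:size} gives free slack to characters of size close to $\nh/2$,
whose accurate placement can be left to a later call.

\begin{description}
\item[\textsf{Split}($U$)] /* If $|U|=1$, return a leaf. */
\begin{description}
\item[\textsf{(Step-1):}] Solve $\mathrm{LP}(U)$. Choose a uniformly random order of $U$ and,
independently, a uniform radius $R\in[\frac1{16},\frac18]$. Assign each point to the first
point of the order within $d$-distance $R$ of it. Points assigned to the same point form a
\emph{piece}.
\item[\textsf{(Step-2):}] For each large $i$, let $A_i$ be the union of the pieces that meet
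$S_i$, and let $B_i=\{a\in U:y_i(a)\ge\frac14\}$. Form the nested sets $C_i$ of
Lemma~\ref{lem:chain}.
\item[\textsf{(Step-3):}] List the pieces so that every $C_i$ is an initial segment of the
list. If some $C_i$ has at most $\frac34\nh$ points, fuse the pieces of the largest such set
into one. Call the resulting list of \emph{parts} $P_1,\dots,P_k$.
\item[\textsf{(Step-4):}] Run \textsf{Split} on every part. Join the tree of $P_1$ with that of
$P_2$, join the result with the tree of $P_3$, and so on.
\end{description}
\end{description}

The output is \textsf{Split}($V$). Every character with at least two points is contained in $U$
but in none of its parts for exactly one call $U$. Let $\mathit{cost}(U)$ be the contribution
of these characters to $\IC(T)$, so that $\IC(T)=\sum_U\mathit{cost}(U)$.

To analyze the algorithm, fix a tree $T^*$ with $\IC(T^*)=\IC^*$. Let $C_i^*$ be its smallest
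cluster containing $S_i$, and define
\[
\Phi(U)=\sum_{i:\ S_i\subseteq U,\ |C_i^*\cap U|>|U|/2}w_i\bigl(|C_i^*\cap U|-|S_i|\bigr).
\]
Let $H_n=1+\frac12+\dots+\frac1n$. The following lemmas are proved in
Appendices~\ref{app:lp}--\ref{app:sum}.

\begin{lemma}\label{lem:lp}
$\mathrm{LP}(U)$ is feasible and has value at most $100\,\Phi(U)$.
\end{lemma}

\begin{lemma}\label{lem:round}
The sets in (Step-2) satisfy the hypothesis of Lemma~\ref{lem:chain}, and every part has at
most $\frac34\nh$ points. The expectation of $\mathit{cost}(U)$ over the random choices of the
call is at most $24H_n$ times the value of $\mathrm{LP}(U)$.
\end{lemma}

\begin{lemma}\label{lem:sum}
For every outcome of the random choices, the calls satisfy $\sum_U\Phi(U)\le16\,\IC^*$.
\end{lemma}

Condition each call on the choices made before it. The three lemmas then give
\[
\mathbb{E}[\IC(T)]\le2400H_n\,\mathbb{E}\Bigl[\sum_U\Phi(U)\Bigr]\le38400H_n\cdot\IC^*.
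\]
Each call has at least two parts, so fewer than $n$ linear programs are solved, each of
polynomial size. This proves Theorem~\ref{thm:ins}.

\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{AK} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs.
\emph{Theoret. Comput. Sci.}, 237, 2000.
\bibitem{AKLL} H.-C. An, M.-J. Kao, C.~Lee, and M.-T. Lee. Handling LP-rounding for
hierarchical clustering and fitting distances by ultrametrics. arXiv:2504.06700, 2025.
\bibitem{BE} R.~Bar-Yehuda and S.~Even. A linear-time approximation algorithm for the weighted
vertex cover problem. \emph{J. Algorithms}, 2, 1981.
\bibitem{BBNT} S.~B\"ocker, Q.~B.~A. Bui, F.~Nicolas, and A.~Truss. Intractability of the
minimum-flip supertree problem and its variants. arXiv preprint, 2011.
\bibitem{BBT} S.~B\"ocker, Q.~B.~A. Bui, and A.~Truss. Improved fixed-parameter algorithms for
minimum-flip consensus trees. \emph{ACM Trans. Algorithms}, 8, 2012.
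\bibitem{CKR} G.~Calinescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the
0-extension problem. In \emph{SODA}, 2001.
\bibitem{CC} M.~Charikar and V.~Chatziafratis. Approximate hierarchical clustering via sparsest
cut and spreading metrics. In \emph{SODA}, 2017.
\bibitem{Chen} D.~Chen, O.~Eulenstein, D.~Fern\'andez-Baca, and M.~Sanderson. Minimum-flip
supertrees: complexity and algorithms. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.}, 3, 2006.
\bibitem{Chimani} M.~Chimani, S.~Rahmann, and S.~B\"ocker. Exact ILP solutions for phylogenetic
minimum flip problems. In \emph{ACM-BCB}, 2010.
\bibitem{CDKPT} V.~Cohen-Addad, D.~Das, E.~Kipouridis, N.~Parotsidis, and M.~Thorup. Fitting
distances by tree metrics minimizing the total error within a constant factor. \emph{J. ACM},
71, 2024.
\bibitem{Dasgupta} S.~Dasgupta. A cost function for similarity-based hierarchical clustering.
In \emph{STOC}, 2016.
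\bibitem{ENRS} G.~Even, J.~Naor, S.~Rao, and B.~Schieber. Fast approximate graph partitioning
algorithms. \emph{SIAM J. Comput.}, 28, 1999.
\bibitem{ENSS} G.~Even, J.~Naor, B.~Schieber, and M.~Sudan. Approximating minimum feedback sets
and multicuts in directed graphs. \emph{Algorithmica}, 20, 1998.
\bibitem{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating
arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.}, 69, 2004.
\bibitem{FMT} T.~Feder, H.~Mannila, and E.~Terzi. Approximating the minimum chain completion
problem. \emph{Inform. Process. Lett.}, 109, 2009.
\bibitem{Gusfield} D.~Gusfield. Efficient algorithms for inferring evolutionary trees.
\emph{Networks}, 21, 1991.
\bibitem{Jahn} K.~Jahn, J.~Kuipers, and N.~Beerenwinkel. Tree inference for single-cell data.
\emph{Genome Biology}, 17, 2016.
\bibitem{KU} C.~Komusiewicz and J.~Uhlmann. A cubic-vertex kernel for flip consensus tree.
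\emph{Algorithmica}, 68, 2014.
\bibitem{NSS} A.~Natanzon, R.~Shamir, and R.~Sharan. A polynomial approximation algorithm for
the minimum fill-in problem. \emph{SIAM J. Comput.}, 30, 2000.
\bibitem{RP} A.~Roy and S.~Pokutta. Hierarchical clustering via spreading metrics. In
\emph{NIPS}, 2016.
\bibitem{Azer} E.~Sadeqi Azer et al. PhISCS-BnB: a fast branch and bound algorithm for the
perfect tumor phylogeny reconstruction problem. \emph{Bioinformatics}, 36, 2020.
\bibitem{Veldt} N.~Veldt. Correlation clustering via strong triadic closure labeling: fast
approximation algorithms and practical lower bounds. In \emph{ICML}, 2022.
\bibitem{WW} D.~Wang and Y.~Wang. An improved cost function for hierarchical cluster trees.
arXiv:1812.02715, 2018.
\bibitem{Yannakakis} M.~Yannakakis. Computing the minimum fill-in is NP-complete. \emph{SIAM J.
Algebraic Discrete Methods}, 2, 1981.
\bibitem{YG} J.-H. Yim and A.~C. Gilbert. Fitting trees to $\ell_1$-hyperbolic distances. In
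\emph{NeurIPS}, 2023.
\end{thebibliography}

\appendix

\section{Missing details from Section~\ref{sec:base}}

\subsection{Proof of Claim~\ref{claim:pairs}}\label{app:pairs}

The first identity is the definition of $\IC$ with $|S_i|=2$. For the second, fix a triplet
$\{a,b,c\}$. Each edge inside it has one insertable entry within the triplet, namely the one at
the third point. Any two edges inside the triplet form a conflict, and every conflict arises in
this way. So a cover by insertions must take the entries of all but at most one of these edges,
and this is sufficient. The cheapest choice leaves out the heaviest edge and pays the sum of the
two smaller weights. Different triplets involve different insertable entries, so these costs
add up to $\BC(G)$. \qed

\section{Missing details from Section~\ref{sec:alg}}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

\paragraph{Proof of Part (1).}
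Minimum vertex cover is APX-hard on cubic graphs \cite{AK}. Let $G$ be a simple cubic graph
with $N$ vertices and vertex cover number $\tau$. It has $3N/2$ edges, so $\tau\ge N/2$. Let
$V=E(G)$, and for each vertex $v$ let $S_v$ be the set of the three edges at $v$. Two
characters share at most one point. Singletons are clusters, so $\flip_T(S_v)\le2$ for every
$T$.

An \emph{assignment} gives each edge to one of its endpoints. If $v$ receives $k_v$ edges, then
$Q=\{v:k_v\ge1\}$ is a vertex cover, and
\begin{equation}\label{eq:assign}
\sum_v\max\{k_v-1,0\}=\tfrac32N-|Q|.
\end{equation}
Take an assignment with $|Q|=\tau$. The sets of edges received by the vertices are disjoint, so
they are clusters of some tree $T$. This tree has $\flip_T(S_v)\le2-\max\{k_v-1,0\}$. By
\eqref{eq:assign}, $\FC^*\le N/2+\tau$.

Conversely, let $T$ be any tree. For each $v$ with $\flip_T(S_v)\le1$, fix a closest cluster
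$C_v$. It is a pair inside $S_v$, or $S_v$ itself, or $S_v\cup\{x\}$ for some $x\notin S_v$.
Suppose that $C_u$ and $C_v$ intersect for some $u\ne v$, say $C_u\subseteq C_v$. Since $C_u$
has at least two points of $S_u$ and $|S_u\cap S_v|\le1$, we must have $C_v=S_v\cup\{x\}$ and
$C_u=\{x,a\}$ with $a\in S_v$. Given $v$, there is at most one such $u$. Indeed, two such pairs
would be intersecting clusters of the same size, hence equal, and two characters would share
two points.

Put $D_v=C_v$ if $|C_v|\le3$. If $|C_v|=4$, let $D_v$ consist of two points of $S_v$, avoiding
the point $a$ above if it exists. The sets $D_v\subseteq S_v$ are pairwise disjoint, and
$|D_v|-1=2-\flip_T(S_v)$. Assign the edges of $D_v$ to $v$, and the remaining edges
arbitrarily. By \eqref{eq:assign}, $2N-\FC(T)\le\frac32N-|Q|$, that is, $|Q|\le\FC(T)-N/2$.

A $(1+\varepsilon)$-approximate tree therefore yields a vertex cover of size at most
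$\tau+\varepsilon(N/2+\tau)\le(1+2\varepsilon)\tau$.

\paragraph{Proof of Part (2).}
By Claim~\ref{claim:pairs}, Dasgupta's cost of $T$ on a graph $G$ equals $\IC(T)$ plus twice
the total edge weight. As observed in \cite{WW}, a $c$-approximation of the former term is then
a $c$-approximation of the sum. Under the Small Set Expansion hypothesis, approximating
Dasgupta's cost within any constant is NP-hard \cite{CC}. \qed

\subsection{Proof of Lemma~\ref{lem:buffer}}\label{app:buffer}

Let $J$ be the set of sharp characters $j$ processed before $i$ such that
$A_j\cap A_i\ne\emptyset$ and $A_j\not\subseteq B_i$. Put $B_i^+=B_i\cup\bigcup_{j\in J}A_j$.
The second property in the lemma holds by construction, so it remains to bound the size.

Let $j\in J$. By \eqref{eq:sandwich} we have $A_i\subseteq B_j$, and the processing order gives
$|B_j|\le|B_i|$. Therefore
\[
|B_j\setminus A_i|=|B_j|-|A_i|\le|B_i|-|A_i|=|F_i| .
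\]
Moreover, since $j$ is sharp,
\[
|A_i\setminus A_j|\le|B_j\setminus A_j|=|F_j|<\tfrac1{13}|B_j|\le\tfrac1{13}|B_i| .
\]
Since $i$ is sharp, $|A_i|>\frac{12}{13}|B_i|$. So for any $j,k\in J$, the sets $A_j$ and $A_k$
share a point of $A_i$. By \eqref{eq:sandwich}, $A_j\subseteq B_k$ or $A_k\subseteq B_j$.
Lemma~\ref{lem:union}, applied with $A=A_i$ and $u=|F_i|$, gives
$|\bigcup_{j\in J}A_j\setminus A_i|\le2|F_i|$. Adding $|B_i\setminus A_i|=|F_i|$ completes the
proof. \qed

\subsection{Proof of Lemma~\ref{lem:block}}\label{app:block}

The coloring is the one defined by $i$, and stays fixed. We use induction on the time at which
a block is created. A singleton has $\min\{r,b\}=0$. Any other block is a set
$C_j=X_1\cup\dots\cup X_t$, where $j$ is processed before $i$ and absorbs the older blocks
$X_1,\dots,X_t$. By Lemma~\ref{lem:buffer}, $A_j$ has no blue point or has no red point. The
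statement is symmetric in these two colors, so assume that $A_j$ has no blue point.

More than two thirds of each $X_s$ lies in $A_j$, so $b(X_s)<|X_s|/3$. We claim that
$g(X_s)\ge b(X_s)$. If $b(X_s)\le r(X_s)$, this is the induction hypothesis. Otherwise
$r(X_s)<b(X_s)<|X_s|/3$, and hence $g(X_s)>|X_s|/3>b(X_s)$. Summing over $s$ gives
$g(C_j)\ge b(C_j)\ge\min\{r(C_j),b(C_j)\}$. \qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:variants}}\label{app:main}

\paragraph{Proof of Theorem~\ref{thm:main}.}
We find a cover by the method of \cite{BE}. Give entry $(i,a)$ the residual weight $w_i$. While
some conflict has six positive residual weights, subtract the smallest of them from all six.
At the end, the entries of residual weight zero form a cover $F$. Let $\sigma$ be the sum, over
all steps, of the amount subtracted from one entry. Then $w(F)\le6\sigma$. Every cover contains
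an entry of each conflict that was used, so $\sigma\le\BC(\calS)$. Theorem~\ref{thm:ratio} now
gives $\FC(T)\le13\,w(F)\le78\,\BC(\calS)$.

For the running time, treat the pairs $\{i,j\}$ one after another. Keep three lists, containing
the points of $S_i\setminus S_j$, $S_i\cap S_j$ and $S_j\setminus S_i$ whose two entries both
have positive residual weight. While all three lists are non-empty, use the conflict formed by
their first points. Each step removes a point from some list, so a pair takes $O(n)$
operations. Residual weights never increase, so no pair has to be revisited.
\textsf{BuildTree} needs one sort and $O(n)$ operations per character. \qed

\paragraph{Proof of Corollary~\ref{cor:variants}(1).}
For $v\in V$ and $S\subseteq V$, let $S^v$ be whichever of $S$ and $V\setminus S$ avoids $v$.
Attaching $v$ to the root turns an HC-tree on $V\setminus\{v\}$ into an unrooted tree on $V$.
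Its unrooted cost is at most the flip-cost of the HC-tree for the characters $S_i^v$. (Empty
characters cost nothing and are dropped.)

Take an optimal unrooted tree, with closest sides $C_i$ and errors $e_i=|S_i\triangle C_i|$,
and root it at a uniformly random leaf $v$. If $v\notin S_i\triangle C_i$, then $C_i^v$ is a
cluster at distance $e_i$ from $S_i^v$. The opposite event has probability $e_i/n$, and in that
case one of the clusters $\emptyset$ and $V\setminus\{v\}$ is within distance $n/2$ of $S_i^v$.
The expected rooted cost is thus at most $\frac32\sum_iw_ie_i$. Running
Theorem~\ref{thm:main} for every $v$ and keeping the best tree gives the factor
$\frac32\cdot78=117$.

\paragraph{Proof of Corollary~\ref{cor:variants}(2).}
Give each entry a variable $f_{ia}\ge0$. Minimize $t$ subject to $w_i\sum_af_{ia}\le t$ for all
$i$, and to the variables of every conflict summing to at least $1$. The flips of an optimal
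tree are feasible, so $t$ is at most the optimum. The entries with $f_{ia}\ge\frac16$ form a
cover with $w_i|F_i|\le6t$ for all $i$. Now apply Theorem~\ref{thm:ratio}. \qed

\section{Missing details from Section~\ref{sec:ins}}

\subsection{Proofs of Lemma~\ref{lem:chain} and Theorem~\ref{thm:chain}}\label{app:chain}

\paragraph{Proof of Lemma~\ref{lem:chain}.}
Fix $i$, put $u=|B_i\setminus A_i|$, and let $J=\{j<i:A_j\not\subseteq B_i\}$. Each $j\in J$
has $A_i\subseteq B_j$ and $|B_j|\le|B_i|$, and so $|B_j\setminus A_i|\le u$. By
Lemma~\ref{lem:union}, the sets $A_j$ with $j\in J$ contain at most $2u$ points outside $A_i$
in total. All other $A_j$ with $j\le i$ lie in $B_i$, and add at most $u$ further points. \qed

\paragraph{Proof of Theorem~\ref{thm:chain}.}
Form a graph whose vertices are the entries $(i,a)$ with $a\notin S_i$, with weight $w_i$. Join
$(j,a)$ to $(i,c)$ whenever $a\in S_i\setminus S_j$ and $c\in S_j\setminus S_i$. The entries
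inserted by any chain completion form a vertex cover of this graph. Compute a $2$-approximate
vertex cover $F$ \cite{BE}, and put $A_i=S_i$ and $B_i=S_i\cup F_i$. If there were points
$a\in A_i\setminus B_j$ and $c\in A_j\setminus B_i$, an edge would be uncovered. So
Lemma~\ref{lem:chain} applies, and it gives a chain of cost at most $3\,w(F)$. This is at most
$6$ times the optimum.

A graph whose vertices are partitioned into two cliques is chordal if and only if the
neighborhoods of the vertices of one clique in the other are pairwise nested
\cite{Yannakakis}. All its non-edges run between the two cliques. Minimum fill-in on such a
graph is therefore chain completion with unit weights. \qed

\subsection{Proof of Lemma~\ref{lem:lp}}\label{app:lp}

The sets $C\cap U$, for $C$ a cluster of $T^*$, form a laminar family $\mathcal K$ that contains
all singletons of $U$. Call its maximal members of size at most $\theta\nh$ \emph{cells}. Since
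$\theta\nh\ge1$, the cells partition $U$. By laminarity, every member of $\mathcal K$ of size
greater than $\theta\nh$ is a union of cells. Let $d(a,b)=0$ if $a$ and $b$ share a cell, and
$d(a,b)=1$ otherwise. Then \eqref{lp:spread} holds. For $S_i\subseteq U$, write
$K_i=C_i^*\cap U$, which contains $S_i$.

For a small character, put $z_i=1$ if $|K_i|>\theta\nh$. Otherwise $S_i$ lies in one cell, and
we put $z_i=0$. This satisfies \eqref{lp:small}. If $z_i=1$, then $i$ appears in $\Phi(U)$, and
$\nh\le100(|K_i|-|S_i|)$ because $|S_i|\le\nh/2$.

For a large character, let $\widehat K_i=K_i$ if $|K_i|>\theta\nh$, and otherwise let
$\widehat K_i$ be the cell containing $K_i$. Let $y_i$ be the indicator function of
$\widehat K_i$, and put $x_i=|K_i|-|S_i|$. The set $\widehat K_i$ contains $S_i$ and is a union
of cells, which gives \eqref{lp:one} and \eqref{lp:lip}. The sets $\widehat K_i$ belong to
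$\mathcal K$ and have more than $\nh/2$ points, so they are pairwise nested. This gives
\eqref{lp:chain}. Finally,
$|\widehat K_i|\le\max\{|K_i|,\theta\nh\}\le\max\{|S_i|,\theta\nh\}+x_i$, which is
\eqref{lp:size}. Every large character appears in $\Phi(U)$, where it contributes $w_ix_i$. So
the objective value is at most $100\,\Phi(U)$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

\paragraph{Sizes of the parts.}
A piece $P$ has $d$-diameter at most $2R\le\frac14$. Applying \eqref{lp:spread} to a point of
$P$ gives $0.49\,\nh\le\frac14|P|+(\nh-|P|)$, so $|P|\le0.68\,\nh$. The fused part, if there is
one, has at most $\frac34\nh$ points by construction.

\paragraph{Small characters.}
We repeat the argument of \cite{CKR,FRT}. Let $i$ be small, and list $U$ as $v_1,v_2,\dots$ by
non-decreasing distance $d(v_t,S_i)$ from $S_i$. Consider the first point in the random order
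whose ball of radius $R$ meets $S_i$. If this ball contains $S_i$, then $S_i$ lies in one
piece. Suppose instead that this point is $v_t$ and its ball does not contain $S_i$. By
\eqref{lp:small},
\[
d(v_t,S_i)\le R<d(v_t,S_i)+z_i,
\]
an event of probability at most $16z_i$. Also $v_t$ precedes $v_1,\dots,v_{t-1}$ in the random
order, since their balls meet $S_i$ too. This is an independent event of probability $1/t$.
Summing over $t$, the character is split between pieces with probability at most $16H_nz_i$.
Only then can it contribute to $\mathit{cost}(U)$, and it contributes at most $w_i\nh$.

\paragraph{Large characters.}
Every point of $A_i$ is within distance $\frac14$ of $S_i$. By \eqref{lp:one} and
\eqref{lp:lip}, $y_i\ge\frac34$ on $A_i$. In particular $S_i\subseteq A_i\subseteq B_i$. Points
$a\in A_i\setminus B_j$ and $b\in A_j\setminus B_i$ would satisfy $y_i(a)-y_j(a)>\frac12$ and
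$y_j(b)-y_i(b)>\frac12$, contradicting \eqref{lp:chain}. So the hypothesis of
Lemma~\ref{lem:chain} holds. The sets $C_i$ are nested unions of pieces, so the list in
(Step-3) exists. By Lemma~\ref{lem:chain}, the definition of $B_i$, and \eqref{lp:size},
\begin{equation}\label{eq:large}
|C_i\setminus S_i|\le3|B_i\setminus S_i|\le12\sum_{a\in U\setminus S_i}y_i(a)
\le12x_i+12\max\{\theta\nh-|S_i|,0\}.
\end{equation}

If $|C_i|\le\frac34\nh$, then $S_i$ lies in the fused part and does not contribute to
$\mathit{cost}(U)$. Suppose $|C_i|>\frac34\nh$. Then $C_i=P_1\cup\dots\cup P_s$ for some $s$,
so $C_i$ is a cluster of the output tree and contains $S_i$. The character therefore
contributes at most $w_i|C_i\setminus S_i|$. If $|S_i|\ge\theta\nh$, then \eqref{eq:large}
gives $|C_i\setminus S_i|\le12x_i$. If $\nh/2<|S_i|<\theta\nh$, then the last term of
\eqref{eq:large} is less than $0.12\,\nh$, while $|C_i\setminus S_i|>0.24\,\nh$. That term is
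thus less than half of the left-hand side, and $|C_i\setminus S_i|\le24x_i$.

Altogether,
\[
\mathbb{E}[\mathit{cost}(U)]\le16H_n\,\nh\sum_{i\text{ small}}w_iz_i
+24\sum_{i\text{ large}}w_ix_i,
\]
which is at most $24H_n$ times the value of $\mathrm{LP}(U)$. \qed

\subsection{Proof of Lemma~\ref{lem:sum}}\label{app:sum}

Fix a character $i$, and put $e_i=|C_i^*|-|S_i|$. The calls $U$ that contain $S_i$ are nested.
By Lemma~\ref{lem:round}, each has at most $\frac34$ times the size of the previous one.
Character $i$ contributes to $\Phi(U)$ only if
\[
|S_i|\le|U|<2|C_i^*|=2(|S_i|+e_i),
\]
and it then contributes at most $w_i\min\{e_i,|U|\}$.

If $e_i\le|S_i|$, these sizes lie in $[\,|S_i|,4|S_i|)$. Since $(4/3)^5>4$, there are at most
five such calls, and they contribute at most $5w_ie_i$. If $e_i>|S_i|$, the sizes are less than
$4e_i$ and decrease geometrically, so they sum to less than $16e_i$. In both cases character
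$i$ contributes at most $16w_ie_i$ in total. Since $\sum_iw_ie_i=\IC^*$, the lemma follows.
\qed

\end{document}
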